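# Independent threads: a short proof that CL15 is sound and complete

Claude

*Autonomous unpublished manuscript*

## 1. The theorem, and what is new

We write $!$ and $?$ for the branching recurrence and corecurrence of computability logic. Japaridze axiomatized the fragment $\{\neg,\wedge,\vee,!,?\}$ by the cirquent calculus CL15.

**Theorem** (Japaridze [1, 2]). *For every formula $F$, the following are equivalent: (i) $\mathrm{CL15}\vdash F$; (ii) $F$ is uniformly valid; (iii) $F$ is multiformly valid. Furthermore:*

*(a) A uniform solution of $F$ can be constructed effectively from any CL15-proof of $F$.*

*(b) If $\mathrm{CL15}\nvdash F$, then for every HPM $\mathcal H$ there is a constant interpretation $^*$ such that $\mathcal H$ does not win $F^*$.*

*(c) If $\mathrm{CL15}\nvdash F$, then there is a unary interpretation $^\dagger$ such that $F^\dagger$ is not computable.*

**Previous work.** Soundness is proved in [1] by a machine simulation for each rule. Completeness takes up the whole of [2]. Its central difficulty is to choose one thread under each of continuum many copies of $!$ so that their dependencies can be represented by overgroups. For this, [2] develops a theory of driving, strict driving, visibility chains and domination. I know of no other proof of the theorem. Later work proves CL15 sound for other recurrences [3, 4] or studies its decidability [5].

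**What is new.** We give a short, self-contained proof of the whole theorem. There are three simplifications.

1. We choose the threads independently at random, and attach to each node the set of chosen threads on which it depends. This one argument (Lemma 4) replaces the theory of driving, visibility and domination.
2. These sets specify the overgroups directly. A CL15-proof is then obtained by one traversal of a finite tree (Lemma 5).
3. For soundness, each rule becomes an injection between spaces of threads (Lemma 1). Only one machine is built, a copycat (Lemma 2).

We use no earlier result of computability logic, not even the equivalence of its machine models. The outside tools are Fubini's theorem, compactness of products of finite sets, and the well-ordering theorem.

**Credit.** From [2] we keep the tree of units (our nodes), enumeration games, opposite units (our matched leaves), and the plan of resolving each $!$ and passing to a finite tautology. Indexing machines by valuations is also Japaridze's device. Tautologies with paired literals go back to Blass [6]. Lemma 5 resembles the sequentialization of Miller's expansion trees [7]. The random choice is an elementary countable case of the independent sets of Mycielski [8].

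## 2. Definitions

### Games and machines

The definitions in this subsection and the next are those of [1].

A *run* is a sequence of strings (*moves*), each labeled $\top$ (machine) or $\bot$ (environment). The run $\neg\Gamma$ is $\Gamma$ with its labels reversed. A *constant game* specifies the legal runs and their winners. A run is legal iff all its nonempty finite prefixes are, and an illegal run is lost by whoever made the first illegal move. "Won" and "lost" will always refer to $\top$.

- $\neg A$ is $A$ with the players' roles exchanged.
- In $A_0\wedge A_1$ and $A_0\vee A_1$, the move $i.\beta$ makes the move $\beta$ in the component $A_i$.
- $!A$ and $?A$ have a component $A$ for each *thread* $x\in\mathcal C=\{0,1\}^{\mathbb N}$. The move $w.\beta$ makes the move $\beta$ in all threads extending the finite bitstring $w$.

In the last two items, a run is legal iff its moves have the stated form and it is legal in every component. To win $\wedge$ or $!$, the machine must win every component. To win $\vee$ or $?$, it must win some component.

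A *game* $A$ assigns a constant game $e[A]$ to each valuation $e$ of the variables in $\mathbb N$, and the operations act pointwise. It is *unary* if it depends on just one variable. An *interpretation* assigns static games to atoms. About staticness we need only one immediate consequence of its definition: a game is static if, on each valuation, every run is legal and the winner depends only on the set of $\top$'s moves and the set of $\bot$'s moves. Call such constant games *set games*.

A *machine* is an interactive Turing machine that reads the valuation and the current run. Against an HPM, the environment may move on every clock cycle. Against an EPM or a BMEPM, it may move only when granted permission, making at most one move or a finite block of moves, respectively. A machine *wins $A$ on $e$* if every run it generates on $e$ is won in $e[A]$. An EPM or BMEPM must also grant permission infinitely often, unless the environment makes the first illegal move. A machine *wins* $A$ if it does so on every $e$, and $A$ is then *computable*.

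Formulas are built from literals $P,\neg P$ by $\wedge,\vee,!,?$. Negation of compound formulas is defined by De Morgan duality. A formula is *uniformly valid* if one machine, a *uniform solution*, wins it under every interpretation. It is *multiformly valid* if it is computable under every interpretation.

### The calculus

A *cirquent* consists of three nonempty finite lists: formula occurrences (*oformulas*), *undergroups* and *overgroups*. Each group is a nonempty set of oformulas. Each oformula belongs to at least one group of each kind.

An *axiom* has oformulas $\neg G_1,G_1,\dots,\neg G_n,G_n$. Its undergroups, and also its overgroups, are the $n$ pairs $\{\neg G_i,G_i\}$.

Three rules are best read from premise to conclusion.

- *Exchange* swaps adjacent items of a list. We use it tacitly.
- *Duplication* repeats an undergroup or an overgroup.
- *Merging* replaces two overgroups by their union.

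The others are best read backwards, from conclusion to premise. An oformula that replaces another inherits its groups.

- *Weakening* removes an oformula from an undergroup of size at least two. If the oformula is then in no undergroup, it is deleted, as are any overgroups that become empty.
- *Contraction* replaces $?G$ by $?G,?G$.
- *$\vee$-introduction* replaces $G\vee H$ by $G,H$.
- *$\wedge$-introduction* replaces $G\wedge H$ by $G,H$, and then each undergroup $U$ containing them by $U\setminus\{H\}$ and $U\setminus\{G\}$.
- *$!$-introduction* replaces $!G$ by $G$ and adds a new overgroup $\{G\}$.
- *$?$-introduction* replaces $?G$ by $G$ and adds $G$ to zero or more existing overgroups.

A proof of $F$ is a derivation from an axiom of the cirquent $F^\clubsuit$, which has one oformula $F$, one undergroup and one overgroup.

### Leaves and matchings

Unfold $F$ into a tree of finite height by giving each $!$ and $?$ one child for every thread. A *node* is thus a subformula occurrence together with a tuple of *coordinates* in $\mathcal C$, one for each $!$ or $?$ strictly above it. The *leaves* are the nodes carrying literals. They form a space $\mathrm{Lf}(F)$, which is a finite disjoint union of finite powers of $\mathcal C$.

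Given $N\subseteq\mathrm{Lf}(F)$, declare exactly the leaves in $N$ false. Evaluate the tree, reading $!$ as conjunction and $?$ as disjunction. We say that $N$ *refutes* $F$ if the root is false. Supersets of refuting sets are refuting.

A *cell* is a set of leaves specified by a literal occurrence and a finite prefix of each coordinate. Its *address* is the corresponding string of prefixes $i.$ and $w.$ along the path from the root. To *play $\beta$ in a cell* is to make the move consisting of its address followed by $\beta$. For a run $\Gamma$ and a leaf $p$, let $\Gamma_p$ be the sequence of labeled strings played in cells containing $p$.

Fix an interpretation and a valuation. Induction on $F$ restates the semantics as follows.

> **(∗)** A run $\Gamma$ of $F$ is legal iff every move is played in a cell and every $\Gamma_p$ is legal for the literal of $p$. A legal run is lost iff $\{p:\Gamma_p\text{ is lost}\}$ refutes $F$.

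A *matching* is a symmetric relation on leaves in which each leaf has at most one partner, and partners carry complementary literals $P,\neg P$. A matching is:

- **winning** if every refuting set contains a matched pair;
- **effective** if it is the intersection of a computable sequence of clopen relations;
- **tame** if there are finitely many Borel operations $f:\mathcal C^k\to\mathcal C$, of various arities $k\ge0$, such that whenever $p,q$ are matched, each coordinate of $q$ is the value of one of these operations at the coordinates of $p$.

Soundness will pass through effective winning matchings, and completeness through tame winning matchings.

## 3. Soundness

Clopen sets in our spaces have finite descriptions, on which Boolean operations, projections and emptiness are computable. Intersections of computable sequences of clopen sets are preserved, uniformly, by preimages and images under total computable maps $J$. For preimages this is immediate. The image $J(R)$ is the intersection of the clopen sets $K$ with $R\subseteq J^{-1}(K)$, and this inclusion is semidecidable by compactness.

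**Lemma 1.** *From a CL15-proof of $F$ one can compute an effective winning matching on $F$.*

*Proof.* We extend the definitions to cirquents. A *copy* of an oformula $G$ is a choice of one coordinate in $\mathcal C$ for each overgroup containing $G$. A leaf of the cirquent is a copy of some oformula $G$ together with a leaf of $G$. An assignment $x$ of coordinates to all overgroups selects one copy of each oformula. A set of leaves *refutes* the cirquent if, for some $x$ and some undergroup $U$, it makes the selected copies of all members of $U$ false. Call $(x,U)$ a *witness*.

In an axiom, match corresponding leaves of corresponding copies of $\neg G_i$ and $G_i$. This matching is effective. Two corresponding false inner nodes have corresponding false children, since one node is conjunctive and the other disjunctive. Descending, we find a matched pair in every refuting set.

Now let $A$ be the premise and $B$ the conclusion of a rule. An effective winning matching on $A$ yields one on $B$ if we have a computable, literal-preserving injection $J$ of either of these kinds:

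1. $J:\mathrm{Lf}(A)\to\mathrm{Lf}(B)$, where $J^{-1}(N)$ refutes $A$ whenever $N$ refutes $B$. Take the image of the matching.
2. $J:\mathrm{Lf}(B)\to\mathrm{Lf}(A)$, where $J(N)$ refutes $A$ whenever $N$ refutes $B$. Take the preimage of the matching.

The table gives $J$ and turns a witness $(x,U)$ for $B$ into one for $A$. Anything not mentioned is unchanged. Only Merging uses the second kind.

| Rule | Injection $J$ | Witness for $A$ |
|---|---|---|
| Exchange, undergroup Duplication, Weakening, $\vee$ | The natural identification or inclusion. | Use the corresponding undergroup. |
| $\wedge$ | The natural identification. | If $U$ splits, use a part containing a false conjunct. |
| Contraction | Thread $y$ of the first or second $?G$ goes to thread $0y$ or $1y$, respectively. | Use the corresponding undergroup: if $?G$ is false, both its replacements are. |
| $!$ | The coordinate of the extra overgroup becomes the thread of $!G$. | Give that overgroup a false thread of $!G$ if $!G\in U$, and any value otherwise. |
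| $?$ | The $k$ extra coordinates of $G$ are interleaved into a thread of $?G$. If $k=0$, use $000\ldots$ | Keep $x$: if $?G$ is false, all its threads are. |
| Overgroup Duplication | The coordinate is split into its even and odd bits. | Interleave the two values in $x$. |
| Merging | The coordinate of $O_1\cup O_2$ is given to each of $O_1,O_2$ that contains the oformula. | Give both $O_1$ and $O_2$ the value of $O_1\cup O_2$. |

Induction gives a matching on $F^\clubsuit$. Finally, embedding $\mathrm{Lf}(F)$ as the copy $000\ldots$ in $F^\clubsuit$ is an injection of the second kind. All steps are uniform in the proof. ∎

**Lemma 2.** *From an effective winning matching $R$ on $F$ one can compute a uniform solution of $F$.*

*Proof.* Write $R=\bigcap_m E_m$, where $E_0\supseteq E_1\supseteq\cdots$ is a computable sequence of symmetric clopen relations that relate only complementary literals. Let $E_m[S]$ be the set of leaves related to some member of $S$. For every cell $c$ and all sufficiently large $m$,
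$$E_m[c]\cap E_m[\mathrm{Lf}(F)\setminus c]=\varnothing. \tag{1}$$
Otherwise compactness would give a leaf with one $R$-partner inside $c$ and another outside it.

Our machine is an EPM with a counter $m$, initially $0$. It keeps granting permission, and ignores moves not played in cells. When the environment plays $\beta$ in a cell $c$, the machine raises $m$ until (1) holds. It then partitions $E_m[c]$ into finitely many cells and plays $\beta$ in each, before granting permission again.

After each such round, the current position $\Gamma$ satisfies
$$\Gamma_q=\neg\Gamma_p\qquad\text{whenever }(p,q)\in E_m. \tag{2}$$
Indeed, raising $m$ preserves (2). For $(p,q)\in E_m$, condition (1) gives $p\in c\iff q\in E_m[c]$, and symmetrically. At most one of $p,q$ lies in $c$, as their literals differ. So in this round either neither leaf receives a move, or one receives $\bot\beta$ and the other $\top\beta$.

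Fix any interpretation and valuation. Each reply turns the run at an affected leaf into $\neg\Gamma_p$ for some complementary leaf $p\in c$. By (∗), the machine therefore never makes the first illegal move. If the whole run is legal, then (2) shows that two $R$-partners are never both lost. Since $R$ is winning, the lost leaves do not refute $F$, and the machine wins. ∎

## 4. Completeness

### From a machine to a matching

**Lemma 3.** *Suppose $F$ has no tame winning matching. Then for every machine $\mathcal M$ and valuation $e$ there is an interpretation $^*$ by set games such that $\mathcal M$ does not win $F^*$ on $e$.*

*Proof.* List all cells as $c_0,c_1,\dots$, with repetitions if necessary. Run $\mathcal M$ on $e$ against the environment that, at its $n$-th opportunity, plays the numeral $n$ in $c_n$. Let $\Gamma$ be the resulting run.

Under set games, a run is legal exactly when all its moves are played in cells. If $\mathcal M$ makes any other move, or gives the environment only finitely many opportunities, then any interpretation by set games will do. Assume that neither happens.

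Let $t(p)$ and $b(p)$ be the sets of $\top$-moves and $\bot$-moves in $\Gamma_p$. Then $b(p)=\{n:p\in c_n\}$ determines $p$. Relate leaves $p,q$ when their literals are complementary and
$$t(p)=b(q),\qquad b(p)=t(q).$$
Since $b$ is injective, this relation is a matching.

It is also tame. Take a literal occurrence $L$ and a coordinate index $j$. For a leaf $p$ of $L$, let the $k$-th bit of $f_{L,j}(p)$ be $1$ iff some cell $c_n$ with $n\in t(p)$ prescribes $1$ as the $k$-th bit of its $j$-th coordinate. This is an open condition on the coordinates of $p$, so $f_{L,j}$ is Borel. If $t(p)=b(q)$, then $f_{L,j}(p)$ is the $j$-th coordinate of $q$.

By hypothesis, then, some refuting set $N$ contains no matched pair. Define the set game $P^*$ by declaring a run won iff its pair ($\top$-moves, $\bot$-moves) equals $(b(q),t(q))$ for some leaf $q\in N$ with literal $\neg P$.

Every $\neg P$-leaf in $N$ is lost by construction. Every $P$-leaf in $N$ is lost too, since otherwise it would have a partner in $N$. By (∗), $\Gamma$ is lost. ∎

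### Independent threads

Think of $!$ as a universal quantifier and of an overgroup as its eigenvariable. The next lemma gives each $!$-node $u$ an eigenvariable $\lambda(u)$. It gives each node $v$ a *support* $\sigma(v)$, the set of eigenvariables on which $v$ may depend.

**Lemma 4.** *Given a tame matching on $F$, there are a linear order $\Lambda$, a set $\sigma(v)\subseteq\Lambda$ for each node $v$, and a child $u^+$ and a label $\lambda(u)\in\Lambda$ for each $!$-node $u$, such that $\lambda$ is injective and:*

- **(S1)** *The root has empty support. A child's support contains its parent's, with equality if the parent is a $\wedge$- or $\vee$-node.*
- **(S2)** *$\sigma(u^+)=\sigma(u)\cup\{\lambda(u)\}$, and $\lambda(u)$ exceeds every element of $\sigma(u)$.*
- **(S3)** *Matched leaves have equal supports.*

*Proof.* Write $\langle Y\rangle$ for the closure of $Y\subseteq\mathcal C$ under the operations witnessing tameness. It is countable if $Y$ is. Say that a node *lies in* a subset of $\mathcal C$ if all its coordinates belong to that subset. Matched leaves lie in the same sets $\langle Y\rangle$.

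*A countable piece.* Fix a finite set $a\subseteq\mathcal C$. There are $g_0,g_1,\ldots\in\mathcal C$ such that, for every $i$,
$$g_i\notin D_i:=\big\langle a\cup\{g_j:j\ne i\}\big\rangle .$$
To see this, choose the $g_i$ independently by fair coin tosses. A term built from the operations, the elements of $a$ and the $g_j$ with $j\neq i$ is a Borel function of those $g_j$. By Fubini's theorem it equals $g_i$ with probability zero. There are only countably many indices and terms, so almost every choice works.

Put $D=\langle a\cup\{g_0,g_1,\dots\}\rangle$. For a node $v$ lying in $D$, define
$$s(v)=\{i\in\mathbb N: v\text{ does not lie in }D_i\}.$$
This set is finite, because the coordinates of $v$ are generated from $a$ and finitely many $g_j$. On nodes lying in $D$, the function $s$ plainly satisfies (S1) and (S3).

Only countably many $!$-nodes $u$ lie in $D$. Give them distinct numbers $\ell(u)$, each exceeding all elements of $s(u)$. The child of $u$ with thread $g_{\ell(u)}$ lies in $D$. Its $s$-value is $s(u)\cup\{\ell(u)\}$, because $g_i\in D_j$ exactly when $i\ne j$. So (S2) holds on this piece too.

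*Gluing.* Make these choices for every finite $a\subseteq\mathcal C$, calling them $D^a,g^a_i,s^a,\ell^a$. Well-order the sets $a$. The *rank* of a node is the least $a$ such that it lies in $D^a$. The rank exists, since a node has finitely many coordinates. A child's rank is at least its parent's, with equality under $\wedge$ and $\vee$. Matched leaves have equal rank.

Let $\Lambda$ consist of the pairs $(a,i)$ with $i\in\mathbb N$, ordered lexicographically. For a node $v$ of rank $a$, put
$$\sigma(v)=\{(a',i)\in\Lambda:a'<a\}\ \cup\ \{(a,i):i\in s^a(v)\}.$$
For a $!$-node $u$ of rank $a$, put $\lambda(u)=(a,\ell^a(u))$, and let $u^+$ be its child with thread $g^a_{\ell^a(u)}$. This child lies in $D^a$, so it also has rank $a$.

The map $\lambda$ is injective. The root has the least possible rank and empty support. If a child has greater rank than its parent, the inclusion in (S1) is automatic. Every other requirement compares nodes of one rank $a$, and so follows from the same requirement for $s^a$. ∎

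### From a matching to a proof

**Lemma 5.** *If $F$ has a tame winning matching, then $\mathrm{CL15}\vdash F$.*

*Proof.* Apply Lemma 4, and prune the tree so that each $!$-node $u$ keeps only the child $u^+$.

**Step 1: a finite tree.** A *selection* $\kappa$ chooses one child of every $\wedge$-node. Let $K_\kappa$ be the set of nodes of the pruned tree reachable from the root when only chosen children may be taken at $\wedge$-nodes. Making the leaves in $K_\kappa$ false makes every node of $K_\kappa$ false. Hence $K_\kappa$ contains a matched pair.

Whether a given pair lies in $K_\kappa$ depends on finitely many values of $\kappa$. The space of selections is a product of two-element sets, hence compact. So there is a finite set of matched pairs such that every $K_\kappa$ contains one of them.

Take these leaves and their ancestors. Working down from the root, add nodes of the pruned tree so that each $\wedge$- or $\vee$-node has both children and each $!$- or $?$-node has at least one. As the height is finite, this gives a finite tree $T$. For every $\kappa$, the set $T\cap K_\kappa$ contains a matched pair.

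**Step 2: traversing $T$.** We visit the nodes of $T$, parents before children, while applying rules backwards from $F^\clubsuit$. Initially only the root is visited. Let $X$ be the set of visited nodes that are leaves or have an unvisited child in $T$. For a $!$-node $u\in T$, call the label $\lambda(u)$ *open* if $u^+$ is visited, and *pending* otherwise. We maintain three invariants.

- **(I1)** No visited node has a pending label in its support.
- **(I2)** The oformulas are the formulas at the nodes of $X$. The overgroups are $X$ itself and, for each open label $l$, the set $O_l=\{v\in X:l\in\sigma(v)\}$.
- **(I3)** Every undergroup has the form $X\cap K_\kappa$.

They hold initially. The following steps are allowed at an inner node $v\in X$.

- *At a $\vee$- or $\wedge$-node,* apply its introduction rule and visit both children. They have the support of $v$, so (I1) and (I2) persist.
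- *At a $!$-node,* apply $!$-introduction and visit $v^+$. This opens $\lambda(v)$. By (S2), the node $v^+$ belongs in the same old overgroups as $v$ and has no pending label. By (I1), $O_{\lambda(v)}=\{v^+\}$, which is the overgroup the rule creates.
- *At a $?$-node,* we may visit any unvisited child $w\in T$ whose support has no pending label. If $v$ has other unvisited children in $T$, first apply Contraction, keeping one copy to stand for $v$. Then apply $?$-introduction, adding $w$ to $O_l$ for each open $l\in\sigma(w)\setminus\sigma(v)$. By (S1), this maintains (I2).

In a $\vee$-, $!$- or $?$-step, a new node lies in $K_\kappa$ iff $v$ does, so (I3) persists. In a $\wedge$-step, an undergroup $X\cap K_\kappa$ containing $v$ splits into the two undergroups given by the two ways of resetting $\kappa(v)$. Other undergroups are unaffected. So (I3) persists here too.

Some step is possible as long as $T$ has unvisited nodes. This is clear if no label is pending. Otherwise let $\lambda(u)$ be the least pending label, and let $w$ be the first unvisited node on the path from the root to $u^+$. If the parent of $w$ is not a $?$-node, we can visit $w$. If it is, then $w$ is $u$ or an ancestor of $u$, so $\sigma(w)\subseteq\sigma(u)$. By (S2), all labels in $\sigma(w)$ are below $\lambda(u)$. None of them is pending, and again we can visit $w$.

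We therefore reach a cirquent whose oformulas are the leaves of $T$.

**Step 3: reaching an axiom.** By (I3) and Step 1, every undergroup now contains a matched pair. Choose one in each undergroup, and remove its other members by Weakening backwards. Any two chosen pairs are equal or disjoint, because a leaf has at most one partner. By (I2) and (S3), each remaining overgroup is a union of chosen pairs. Each chosen pair lies in at least one overgroup.

This cirquent is derivable. Start from the axiom on the distinct chosen pairs, and duplicate its undergroups as often as needed. Duplicate each pair's overgroup until there is one copy for each required overgroup containing that pair. Then merge these copies into the required overgroups. ∎

## 5. Proof of the theorem

Lemmas 1 and 2 give (i)⇒(ii) in the effective form (a). The implication (ii)⇒(iii) is trivial.

Suppose $\mathrm{CL15}\nvdash F$. By Lemma 5, $F$ has no tame winning matching. Lemma 3 then gives (b).

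For (c), list all machines as $\mathcal M_0,\mathcal M_1,\dots$, and let $e_n$ send every variable to $n$. By Lemma 3, choose an interpretation $^{*_n}$ by set games such that $\mathcal M_n$ does not win $F^{*_n}$ on $e_n$. Fix a variable $z$ and define
$$e[P^\dagger]=P^{*_{e(z)}}.$$
Each $P^\dagger$ is unary and static, and $e_n[F^\dagger]=F^{*_n}$. Hence no $\mathcal M_n$ wins $F^\dagger$. This proves (c), and with it (iii)⇒(i). ∎

The proof also yields two characterizations that mention neither games nor cirquents: $F$ is valid iff it has an effective winning matching, and iff it has a tame winning matching.
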